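\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\Kb}{\overline{K}}
\newcommand{\para}{\par\medskip\noindent}

\begin{document}

\title[A pencil of index one and minimal degree six]
{A pencil of Enriques surfaces of index one and minimal degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A degeneration with icosahedral symmetry gives a pencil of Enriques surfaces of index $1$ whose multi-sections all have degree at least $6$. It exists over every algebraically closed field other than $\overline{\FF}_p$, and pencils of index $1$ without a section exist over $\overline{\FF}_p$ as well. Over function fields of complex curves, the least odd degree of a point on an Enriques surface of index $1$ is unbounded. On the other hand, every Enriques surface over such a field has index $1$ or $2$ and has a point of degree at most $12$.
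\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper studies the degrees of multi-sections of one-parameter families of Enriques surfaces. Theorem~\ref{thm-main} removes the hypotheses on the ground field from Starr's theorem on pencils of index $1$ with no section, and, except over $\overline{\FF}_p$, raises the minimal degree from $3$ to $6$. Theorem~\ref{thm-odd} shows that a zero-cycle of degree $1$ can require points of arbitrarily large degree. Theorem~\ref{thm-bound} determines the possible indices.

\para
Rationally connected varieties over the function field of a complex curve have rational points~\cite{GHS}. Serre had asked whether the vanishing of $H^i(X,\OO_X)$ for $i>0$ is enough. Graber, Harris, Mazur and Starr~\cite{GHMS} showed that it is not, using Enriques surfaces, and Lafon~\cite{Lafon} wrote down an Enriques surface with no point over $\CC((t))$. Esnault then asked whether such examples must have index greater than $1$.

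\begin{defn}
Let $X$ be a nonempty projective scheme over a field $K$. Denote by $S(K,X)\subset \ZZ_{\geq 0}$ the semigroup of degrees of effective zero-cycles on $X$. The \emph{index} $I(K,X)$ is its greatest common divisor, and the \emph{minimal degree} $M(K,X)$ is its least positive element.
\end{defn}

\noindent
Starr~\cite{Starr} answered Esnault's question with a pencil having $I=1$ and $M=3$. His ground field is algebraically closed, of characteristic $\neq 2,3$, and of sufficiently large transcendence degree. Later Ottem and Suzuki~\cite{OS} constructed complex pencils of even index, answering a question of Colliot-Th\'el\`ene and Voisin. These results suggest the following question.

\begin{ques}
Over the function field of a curve, how far can an Enriques surface of index $1$ be from having a rational point? Which other indices occur?
\end{ques}

\begin{thm}\label{thm-main}
Let $k$ be an algebraically closed field of any characteristic, and let $K=k(\PP^1)$. There is a flat, projective morphism $\pi:\mc{X}\to\PP^1_k$, with generic fiber $X_K$, such that
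\begin{enumerate}
\item[(i)] the geometric generic fiber is a smooth Enriques surface,
\item[(ii)] $I(K,X_K)=1$ and $\pi$ has no section,
\item[(iii)] if $k$ is not the algebraic closure of a finite field, then $S(K,X_K)$ is generated by $6$, $10$ and $15$. In particular $M(K,X_K)=6$.
\end{enumerate}
\end{thm}

\noindent
The lower bound uses Starr's idea of letting monodromy permute the strata of a degenerate surface. His surface has the symmetry of a cube. Here it is the union of $10$ planes in $\PP^5$ given by the icosahedron modulo the antipodal map, which has $15$ double lines and $6$ vertices. This surface deforms, together with its action of $\mf{A}_5$, to an Enriques surface with at worst rational double points. The pencil in (iii) is the twist of the resolution by the icosahedral cover $\PP^1\to\PP^1$, so it is isotrivial. Smoothings of such unions of planes were studied by Altmann and Christophersen~\cite{AC}, the icosahedral K3 surfaces by Stevens~\cite{Stevens}, and the $10$ planes in characteristic $2$ by Eisenbud, Popescu and Walter~\cite{EPW}. The fields $\overline{\FF}_p$ are handled by explicit equations.

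\begin{thm}\label{thm-odd}
For every odd integer $n\geq 3$ there is a family of Enriques surfaces over a complex curve, with function field $K$ and generic fiber $X_K$, such that $I(K,X_K)=1$, $M(K,X_K)=\min(n,4)$, and the least odd degree of a closed point of $X_K$ is $n$. Any prescribed very general Enriques surface can be taken as one of the fibers.
\end{thm}

\noindent
The proof adjoins a generic point of degree $n$ to an example of Ottem and Suzuki. It is modeled on Voisin's theorem that the least odd degree is unbounded for quartic threefolds~\cite{Voisin}, where no condition is imposed on the field. The main theorem of~\cite{GHMS} is used to return to a curve, whose genus is not controlled.

\begin{thm}\label{thm-bound}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $0$. Every Enriques surface $X$ over $K$ satisfies $I(K,X)\in\{1,2\}$ and $M(K,X)\leq 12$.
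\end{thm}

\noindent
The bound on the index is sharp, and it shows that the pencils of~\cite{OS} have index exactly $2$. By Proposition~\ref{prop-adjoin}, the minimal degrees of Enriques surfaces of index $1$ over function fields of complex curves form an interval $\{1,\dots,m\}$. The theorems give $6\leq m\leq 12$. The exact value of $m$ is not determined here.

\section{The construction for the icosahedron}\label{sec-ico}

\noindent
Let $L/K$ be a finite Galois extension with group $G$, and let $X$ be a projective $K$-scheme with an action of $G$. The \emph{twist} $X^L$ is the quotient of $X\otimes_KL$ by the diagonal action. Suppose that $L$ has a $G$-invariant valuation. Extend it to $\Kb$, and let $D\subset\operatorname{Aut}(\Kb/K)$ be the decomposition group.

\begin{lem}\label{lem-orbit}
Let $\Sigma$ be a finite $G$-set, and let $\sigma:X(\Kb)\to\Sigma$ be a $G$-equivariant map that is constant on $D$-orbits. Then $S(K,X^L)$ is contained in the semigroup generated by the cardinalities of the $G$-orbits in $\Sigma$.
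\end{lem}

\begin{proof}
The restriction map $D\to G$, $\gamma\mapsto\bar\gamma$, is surjective because the valuation of $L$ is invariant. The set $X^L(\Kb)$ is $X(\Kb)$, with $\gamma$ acting by $x\mapsto\bar\gamma(\gamma x)$. The geometric points over a closed point $z$ of $X^L$ form a finite $D$-stable set $Z$ whose cardinality divides $\deg z$. The map $\sigma|_Z$ is $D$-equivariant. So its fibers over the elements of one $G$-orbit all have the same cardinality.
\end{proof}

\noindent
Now let $\Sigma$ be the set of nonempty faces of the icosahedron modulo the antipodal map. This is the triangulation of the real projective plane with vertices $1,\dots,6$ and triangles
$$
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
$$
The rotation group $G=\mf{A}_5$ is transitive on the $6$ vertices, the $15$ edges and the $10$ triangles. The stabilizer of the vertex $1$ is dihedral of order $10$ and contains $(23456)$. The stabilizer of the edge $12$ is generated by $(12)(36)$ and $(12)(45)$. The stabilizer of the triangle $123$ is a maximal subgroup $\mf{S}_3$, which permutes the ordered triples $(1,2,3)$ and $(5,4,6)$ in the same way.

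\para
Let $G$ permute the coordinates $x_1,\dots,x_6$ of $\PP^5_\ZZ$, and let $X_0$ be the union of the $10$ coordinate planes indexed by the triangles. It is flat over $\ZZ$, with reduced, connected fibers and Hilbert polynomial $5m^2+1$. Each standard affine chart has coordinates $z_i$, $i\in\ZZ/5$, in which the ideal of $X_0$ is generated by the five monomials $z_{i-1}z_{i+1}$. This is a Pfaffian ideal, so the fibers of $X_0$ are Gorenstein of codimension $3$. Each plane meets the others along a triangle of lines. Therefore the dualizing sheaf of a fiber is trivial on each plane.

\para
Denote by $\Pi$ the plane $x_1=x_2$, $x_3=x_6$, $x_4=x_5$. It is fixed pointwise by the stabilizer of the edge $12$.

\begin{lem}\label{lem-hilb}
There is an integral closed subscheme $T$ of the Hilbert scheme of $\PP^5_\ZZ$, flat over $\ZZ$ and containing the section $[X_0]$, whose fibers have pure dimension $\geq 2$, and such that every subscheme parametrized by $T$ is $G$-stable and meets $\Pi$.
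\end{lem}

\begin{proof}
Work first over $\QQ$. The following computation is a special case of those in~\cite{AC}. Consider the exact sequence
$$
0\to T_{X_0}\to T_{\PP^5}|_{X_0}\to \mc{N}\to\mc{T}^1\to 0,
$$
where $\mc{N}$ is the normal sheaf, and let $\mc{N}'$ be the kernel of $\mc{N}\to\mc{T}^1$. Hochster's formula \cite[Theorem 2.2]{AC} gives $H^1(\OO_{X_0}(1))=0$ and $H^2(\OO_{X_0})=H^2(\mathbb{RP}^2,\QQ)=0$. So $H^1(T_{\PP^5}|_{X_0})=0$ by the Euler sequence. The vector fields $x_i\partial/\partial x_i$ define a generically surjective map $\OO_{X_0}^{6}\to T_{X_0}$, so $H^2(T_{X_0})=0$. Hence $H^1(\mc{N}')=0$.

\para
Let $e=cd$ be an edge, lying in the triangles $cdp$ and $cdq$, and let $\ell_e$ be the corresponding line. The rule $x_px_q\mapsto x_cx_d$ defines a section $\varphi_e$ of $\mc{T}^1$ supported on $\ell_e$. In a chart where $\ell_e$ is the $z_i$-axis, it sends $z_{i-1}z_{i+1}$ to $z_i$ and the other four generators to $0$. It is killed by the ideal of $\ell_e$, since $z_{i\pm2}\varphi_e=0$ and $z_{i\pm1}\varphi_e$ is induced by $z_i\,\partial/\partial z_{i\mp1}$. Away from the six vertices $X_0$ has only normal crossings, so the resulting map $\bigoplus_e\OO_{\ell_e}\to\mc{T}^1$ is an isomorphism there. Thus $H^1(\mc{T}^1)=0$, and so $H^1(\mc{N})=0$. Gorenstein subschemes of codimension $3$ have no local obstructions. It follows that the Hilbert scheme is smooth at $[X_0]$, cf. \cite[\S\S 6, 9]{Hartshorne}.

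\para
The fixed locus of $G$ is then smooth at $[X_0]$, with tangent space $H^0(\mc{N})^G$. This space has dimension $\geq2$. Indeed, $\sum_e\varphi_e$ lifts to an invariant section of $\mc{N}$, and the vector field $(\sum x_j)\sum\partial/\partial x_i$, which is not tangent to $X_0$, gives a nonzero invariant section of $\mc{N}'$. Let $T_\QQ$ be the component of the fixed locus through $[X_0]$, and let $T$ be its closure over $\ZZ$.

\para
It remains to prove the assertion about $\Pi$. By properness it suffices to treat the generic point of $T_\QQ$. Near $P=[1,1,0,0,0,0]$, in the chart $x_1+x_2=1$, the ideal of $X_0$ is generated by $x_4-x_5$, $x_4+x_5$ and $x_3x_6$. By flatness these lift to local generators of the ideal of the universal family over $T_\QQ$. After averaging, the first lift is anti-invariant under $(12)(45)$, so it vanishes on $\Pi\times T_\QQ$. Thus, near $(P,[X_0])$, the intersection of the family with $\Pi\times T_\QQ$ is cut out by two equations and has dimension $\geq\dim T_\QQ$. Since $P$ is isolated in $X_0\cap\Pi$, this intersection dominates $T_\QQ$.
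\end{proof}

\noindent
For the rest of this section $k$ is algebraically closed and is not algebraic over a finite field. So $k$ has a nontrivial real-valued valuation. Denote its valuation ring by $R$. Say that $X\subset\PP^5_k$ \emph{specializes to $X_0$} if the closed fiber of its flat closure in $\PP^5_R$ is $X_0$.

\para
Such an $X$ is reduced, connected and Gorenstein of pure dimension $2$, with Hilbert polynomial $5m^2+1$. Specializing curves shows that $\omega_X$ is numerically trivial. For a point $x$ of $X$ over a valued extension of $k$, let $\sigma(x)$ be the set of indices of the coordinates of least valuation. Then $\sigma(x)\in\Sigma$. If $X$ is $G$-stable, $\sigma$ is $G$-equivariant.

\begin{lem}\label{lem-exist}
There is a point $[X]\in T(k)$ such that $X$ specializes to $X_0$ and is irreducible.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_6$ be the standard basis and put $e=e_4+e_5+e_6$. The $\mf{S}_3$-stable planes disjoint from $\langle e_4,e_5,e_6\rangle$ are
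$$
\Lambda_{\lambda,\mu}=\langle e_1+\lambda e_5+\mu e,\ e_2+\lambda e_4+\mu e,\ e_3+\lambda e_6+\mu e\rangle,\qquad (\lambda,\mu)\in k^2.
$$
Call $(\lambda,\mu)$ \emph{bad} if $\Lambda_{\lambda,\mu}\cap g\Lambda_{\lambda,\mu}$ contains a line for some $g\notin\mf{S}_3$. For each $g$ this is a proper closed condition. If the triangle $g(123)$ is not adjacent to $123$, it fails at $(0,0)$. Otherwise, by symmetry, assume $g=(12)(36)$. Then
$$
g\Lambda_{\lambda,0}=\langle e_2+\lambda e_5,\ e_1+\lambda e_4,\ e_6+\lambda e_3\rangle
$$
meets $\Lambda_{\lambda,0}$ in a single point for $\lambda\neq0,\pm1$. Consequently, the points of $T_k$ of the form $[\bigcup_g g\Lambda_{\lambda,\mu}]$ with $(\lambda,\mu)$ bad lie in a closed subset $T'$ of dimension $\leq1$.

\para
Choose an irreducible curve in $T_k$ through $[X_0]$ that is not contained in $T'$. The points that specialize to $X_0$ form a neighborhood of $[X_0]$ in the valuation topology. A curve over an algebraically closed, nontrivially valued field has no isolated points in this topology. So there is $[X]\in T(k)\setminus T'$ that specializes to $X_0$.

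\para
The specializations of the irreducible components of $X$ give a $G$-invariant partition of the $10$ planes. Since $\mf{S}_3$ is maximal in $G$, either $X$ is irreducible or it is a union of $10$ planes. In the second case, the plane specializing to $\langle e_1,e_2,e_3\rangle$ is some $\Lambda_{\lambda,\mu}$. A connected Cohen--Macaulay scheme is connected in codimension one, so $(\lambda,\mu)$ is bad. This contradicts $[X]\notin T'$.
\end{proof}

\begin{prop}\label{prop-enriques}
Let $X$ be as in Lemma~\ref{lem-exist}. Then $X$ has at worst rational double points, and its minimal resolution $\wt{X}$ is an Enriques surface. The stabilizer of a vertex and the stabilizer of an edge each fix a point of $X$.
\end{prop}

\begin{proof}
Suppose that the singular locus of $X$ has a one-dimensional part. Its specialization is a $G$-invariant effective cycle supported on the $15$ lines, so its degree is at least $15$. A general hyperplane section of $X$ is then an integral curve of arithmetic genus $6$ with at least $15$ singular points, which is impossible. So $X$ is normal.

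\para
Let $\rho:\wt{X}\to X$ be the minimal resolution. Write $K_{\wt{X}}=\rho^*K_X-\sum_xZ_x$, where $Z_x$ is an effective divisor over the singular point $x$. It vanishes exactly when $x$ is a rational double point. Suppose that some $Z_x$ is nonzero. Because of the equivariant map $\sigma$, every $G$-orbit in $X(k)$ has at least $6$ elements. So at least $6$ of the divisors $Z_x$ are nonzero.

\para
This is excluded by an argument as in~\cite{Umezu}. Since $K_{\wt{X}}\equiv-\sum Z_x$, the surface $\wt{X}$ is birationally ruled. It is not $\PP^2$, so it has a morphism $\psi$ to a curve with general fiber $F\cong\PP^1$ and with $R^1\psi_*\OO_{\wt{X}}=0$. As $\sum Z_x\cdot F=2$, some nonzero $Z_x$ is contained in fibers of $\psi$. Then $H^1(\OO_{Z_x})=0$, so $\chi(\OO_{Z_x})>0$. But $2\chi(\OO_{Z_x})=-Z_x\cdot(Z_x+K_{\wt{X}})=0$.

\para
Thus all singularities of $X$ are rational double points, $K_{\wt{X}}\equiv0$, and $\chi(\OO_{\wt{X}})=1$. By the classification of surfaces~\cite{BM}, $\wt{X}$ is an Enriques surface.

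\para
The stabilizer of the edge $12$ fixes the points of the nonempty set $X\cap\Pi$. The element $(23456)$ has a fixed point on $X$, since a free action would make $\chi(\OO_X)=1$ divisible by $5$. Its fixed points in $\PP^5$ are those of the line $x_2=\dots=x_6$, together with the points $[0,1,\zeta,\zeta^2,\zeta^3,\zeta^4]$ with $\zeta^5=1$. The latter points are not on $X$, since $23456$ is not a face. The line is fixed pointwise by the stabilizer of the vertex $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} for $k\neq\overline{\FF}_p$}
In every characteristic $\mf{A}_5$ is a subgroup of $\mathrm{PGL}_2(k)$. Its preimage in $\mathrm{SL}_2(k)$ is finite, so it preserves an $R$-lattice. After conjugating, $G\subset\mathrm{PGL}_2(R)$. Then the Gauss valuation of $L=k(u)$ is $G$-invariant. By L\"uroth's theorem $K=L^G$ is a rational function field. Define $\pi$ to be the projection
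$$
\mc{X}=(\wt{X}\times\PP^1)/G\longrightarrow\PP^1/G\cong\PP^1.
$$
It is flat and projective. Its generic fiber $X_K$ is the twist of $\wt{X}\otimes_kK$ by $L$, which proves (i).

\para
Let $X^L$ be the twist of $X\otimes_kK$. Lemma~\ref{lem-orbit}, applied to $\sigma$, gives
$$
S(K,X_K)\subset S(K,X^L)\subset\langle6,10,15\rangle .
$$
By Hilbert's Theorem 90, $X^L$ is a surface of degree $10$ in $\PP^5_K$. A general linear section avoids the singular points, so $10\in S(K,X_K)$.

\para
Let $H\subset G$ be the stabilizer of a vertex or of an edge, and let $x\in X$ be fixed by $H$. The reduced fiber $\rho^{-1}(x)$ is a point or a tree of smooth rational curves. So it contains an $H$-fixed point or an $H$-stable smooth rational curve. The twist of this point or curve by $L/L^H$ has an $L^H$-point, by Tsen's theorem. Therefore $[L^H:K]\in S(K,X_K)$. This gives the degrees $6$ and $15$, and proves (ii) and (iii). \qed

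\section{The construction for the remaining fields}

\noindent
The field $\overline{\FF}_p$ has no nontrivial valuation, so the obstruction is now placed at a point of the base curve. In this section $k$ is any algebraically closed field and $K=k(t)$.

\para
Suppose first that $\operatorname{char}k\neq2$. Put
$$
A=x^2+ty^2,\qquad B=y^2+tz^2,\qquad C=z^2+t^{-1}x^2 .
$$
Let $Y\subset\PP^5_K$ be defined by $a^2=A$, $b^2=B$, $c^2=C$. Let $\iota$ change the signs of $a$, $b$ and $c$. The three conics are pairs of lines. No point lies on all three conics, and the vertex of each lies on neither of the others. So $\iota$ acts freely on $Y$, and the only singularities of $Y$ are nodes over the three vertices. Blowing up the nodes of $Y/\iota$ gives an Enriques surface $X$. The absence of points on $X$ is proved by comparing parities of valuations, as in~\cite{Lafon}.

\begin{prop}\label{prop-oddchar}
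The surface $X$ has no $k((t))$-point, and $S(K,X)=\langle2,3\rangle$.
\end{prop}

\begin{proof}
A $k((t))$-point of $X$ gives a point $[x,y,z]$ at which $AB$, $BC$ and $CA$ are squares. Let $v$ be the $t$-adic valuation, and scale so that $\min(v(x),v(y),v(z))=0$. If $v(x)=0$, then $v(CA)=-1$. If $v(x)>0$ and $v(y)=0$, then $v(AB)=1$. In the remaining case $v(BC)=1$. So there is no such point.

\para
At $[1-t,2,0]$ the values of $A,B,C$ are $(1+t)^2$, $4$, $(1-t)^2/t$. This gives a point of $X$ over $k(\sqrt t)$. Next let $\tau^3=t$. At $[\tau^2,\tau,1]$ the values are $\tau^4(1+\tau)$, $\tau^2(1+\tau)$, $1+\tau$. The two points $(a,b,c)=\pm\sqrt{1+\tau}\,(\tau^2,\tau,1)$ of $Y$ are smooth and are exchanged by $\iota$. They give a point of $X$ over $k(\tau)$.
\end{proof}

\noindent
Suppose now that $\operatorname{char}k=2$. Use coordinates $x_i,y_i$, $i\in\ZZ/3$, on $\PP^5_K$, and put $a_i=x_i+y_i$. Let $Y$ be defined by
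$$
x_iy_i=t\,a_{i+1}a_{i+2},\qquad i\in\ZZ/3 .
$$
The $a_i$ have no common zero on $Y$. So they define a finite morphism $Y\to\PP^2$, and the involution $\iota$ exchanging every $x_i$ with $y_i$ acts freely.

\para
In the coordinates $x_i,a_i$, the differential of the $i$th equation is
$$
a_i\,dx_i+x_i\,da_i+t(a_{i+1}\,da_{i+2}+a_{i+2}\,da_{i+1}).
$$
These three differentials are independent if at most one $a_i$ vanishes. If $a_1=a_2=0$, then $x_1=x_2=0$, and they are $ta_3\,da_2$, $ta_3\,da_1$ and $a_3\,dx_3+x_3\,da_3$, which are again independent. Hence $Y$ is a smooth K3 surface and $X=Y/\iota$ is an Enriques surface.

\para
Let $G\cong\mf{A}_4$ be generated by the cyclic shift of the indices and the exchanges $x_i\leftrightarrow y_i$ for two values of $i$. It acts on $X$. It also acts on $L=k(u)$ as the affine group of $\FF_4$. Identify $L^G$ with $K$ by $t=(u^4+u)^{-3}$.

\begin{prop}\label{prop-two}
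The twist satisfies $S(K,X^L)=\langle3,4\rangle$.
\end{prop}

\begin{proof}
The valuation of $L$ at $u=\infty$ is $G$-invariant and is positive on $t$. So at a point of $Y(\Kb)$, the coordinates of least valuation include at most one of $x_i,y_i$ for each $i$. That is, they form a face of the octahedron. Modulo $\iota$, the faces form three $G$-orbits, of cardinalities $3$, $6$ and $4$, as in~\cite{Starr}. Lemma~\ref{lem-orbit} gives $S(K,X^L)\subset\langle3,4\rangle$.

\para
The image in $X$ of the six coordinate points is a $G$-stable subscheme of length $3$. The fiber of $X\to\PP^2$ over $[1,1,1]$ is a $G$-stable subscheme of length $4$. Their twists give the opposite inclusion.
\end{proof}

\noindent
Flat projective models over $\PP^1_k$ of the surfaces in Propositions~\ref{prop-oddchar} and~\ref{prop-two} complete the proof of Theorem~\ref{thm-main}.

\section{The construction for large odd degree}

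\noindent
The following lemma is a variant of a theorem of Koll\'ar and Larsen \cite[Theorem 14]{KL}. A direct proof is included. Denote by $X^{[n]}$ the Hilbert scheme of $n$ points of a surface $X$.

\begin{lem}\label{lem-maps}
Let $X$ be a complex Enriques surface, and let $X^{[n]}\dashrightarrow Q$ be a dominant rational map to a smooth projective variety that is not uniruled. Then $\dim Q$ is $0$ or $2n$.
\end{lem}

\begin{proof}
Let $Y$ be the K3 cover, with $2$-form $\eta$ and a fixed polarization. Let $f:Y^n\dashrightarrow Q$ be the induced $\mf{S}_n$-invariant map, and assume $r=\dim Q>0$. By~\cite{BDPP}, $\omega_Q$ is pseudo-effective. Hence so is the line bundle $\mc{L}$ on $Y^n$ that extends $f^*\omega_Q$. Since $H^1(\OO_Y)=0$, it has the form $\mc{L}_1\boxtimes\dots\boxtimes\mc{L}_n$, and each $\mc{L}_i$ has degree $\geq0$. The differential of $f$ gives a nonzero map
$$
\mc{L}\to\Omega^r_{Y^n}=\bigoplus_{r_1+\dots+r_n=r}\Omega_Y^{r_1}\boxtimes\dots\boxtimes\Omega_Y^{r_n}.
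$$
The bundle $\Omega_Y^1$ is stable of degree $0$. So in any nonzero component every $r_i$ is $0$ or $2$, and then every $\mc{L}_i$ is trivial. The map is therefore a form $\sum_Jc_J\bigwedge_{j\in J}\mathrm{pr}_j^*\eta$, with constants $c_J$ indexed by subsets $J$ of size $r/2$.

\para
At a general point, the tangent vectors whose contraction with this form vanishes make up $\ker df$. They also make up the sum of the tangent spaces of the factors whose index lies in no $J$ with $c_J\neq0$. This set of indices is a proper, $\mf{S}_n$-invariant subset of $\{1,\dots,n\}$, so it is empty. Thus $r=2n$.
\end{proof}

\noindent
A \emph{pseudosection} of a morphism $P\to T$ is a subvariety of $P$ that dominates $T$ with rationally connected general fiber. The next proof uses \cite[Theorem 1.3]{GHMS} in the following form. Let $T$ be a normal, quasi-projective complex variety and let $r$ be an integer. There is a projective embedding of $T$ such that every proper morphism $P\to T$ of relative dimension $\leq r$ without a pseudosection has no section over a very general linear curve section of $T$.

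\begin{prop}\label{prop-adjoin}
Let $X$ be an Enriques surface over the function field $K$ of a complex curve, and let $n\geq1$. There is a finite extension $K'/K$ such that $S(K',X_{K'})$ contains $n$ and has the same elements less than $n$ as $S(K,X)$.
\end{prop}

\begin{proof}
For every extension $F/K$, an integer $d>0$ lies in $S(F,X_F)$ if and only if $X^{[d]}(F)\neq\emptyset$. Spread $X$ out to a smooth projective family $\mc{X}\to B$ over an affine curve. Put
$$
T=\mathrm{Hilb}^n_{\mc{X}/B},\qquad P_d=T\times_B\mathrm{Hilb}^d_{\mc{X}/B}.
$$
The claim is that if $d<n$ and $P_d\to T$ has a pseudosection $W$, then $d\in S(K,X)$.

\para
The generic fiber $W_K\subset X^{[n]}\times X^{[d]}$ is geometrically irreducible, because $X^{[n]}$ and the generic fiber of $W\to T$ are. So the closure $W'$ of its image in $X^{[d]}$ is geometrically irreducible. Work over $\Kb\cong\CC$, and let $Q$ be a smooth projective model of the maximal rationally connected quotient of a resolution of $W'$. By~\cite{GHS}, $Q$ is not uniruled. Hence the dominant map $W_{\Kb}\dashrightarrow Q$ contracts the general fibers of $W_{\Kb}\to X^{[n]}_{\Kb}$, which are rationally connected. It therefore factors through a dominant map $X^{[n]}_{\Kb}\dashrightarrow Q$. Since $\dim Q\leq2d<2n$, Lemma~\ref{lem-maps} shows that $Q$ is a point. So a resolution of $W'$ is rationally connected, and it has a $K$-point by~\cite{GHS}. This proves the claim.

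\para
Let $K'$ be the function field of a very general linear curve section of $T$, for the embedding attached to $r=2n$. This curve dominates $B$, so $K'$ is a finite extension of $K$, and $X^{[n]}(K')\neq\emptyset$. For each of the finitely many $d<n$ outside $S(K,X)$, the morphism $P_d\to T$ has no section over the curve. That is, $d\notin S(K',X_{K'})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-odd}}
Let $Z$ be the projective bundle of rank one quotients of $\OO(2,0)\oplus\OO(0,2)$ on $\PP^2\times\PP^2$. A general Enriques surface is a complete intersection of three divisors in $|\OO_Z(1)|$, and it has degree $4$ over each factor $\PP^2$. Let $\mc{X}\subset\PP^1\times Z$ be the zero scheme of a very general triple of sections of $\OO(2)\boxtimes\OO_Z(1)$, and let $X$ be its generic fiber over $K=\CC(\PP^1)$. Restriction of triples to $\{0\}\times Z$ is surjective, so the fiber over $0$ can be any very general Enriques surface. By \cite[Theorem 1.2 and \S2]{OS}, every element of $S(K,X)$ is even. Also $4\in S(K,X)$.

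\para
By \cite[Proposition 3.1]{Starr}, there is a triple of sections of $\OO(1)\boxtimes\OO_Z(1)$ whose zero scheme has no multi-section of degree $1$ or $2$. Multiplying it by a linear form on $\PP^1$ does not change the generic fiber. The triples whose zero scheme contains a multi-section of degree $1$ or $2$ form a countable union of closed subsets, by properness of Chow varieties. So a very general triple is not among them, and $M(K,X)=4$.

\para
Apply Proposition~\ref{prop-adjoin} to $X$ and the odd integer $n$. The semigroup $S(K',X_{K'})$ contains $4$ and $n$, so the index is $1$. Its positive elements less than $n$ are even and at least $4$. The pullback of $\mc{X}$ to the smooth projective curve with function field $K'$ is the required family. \qed

\section{The upper bounds}

\noindent
In this section $K$ and $X$ are as in Theorem~\ref{thm-bound}. Finite extensions of $K$ are $C_1$ fields. In particular $\operatorname{Br}K=0$, so Galois-invariant classes of line bundles are defined over $K$.

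\para
The following facts on Enriques surfaces can be found in \cite[Chapters II--V]{CD}. The lattice $N=\operatorname{Num}(X_{\Kb})$ is even and unimodular. It has a basis of roots $\alpha_0,\dots,\alpha_9$ whose diagram is the chain $\alpha_1,\dots,\alpha_9$ with $\alpha_0$ joined to $\alpha_3$. The Weyl group $W$ is the full group of isometries preserving the positive cone. The dual basis $\omega_0,\dots,\omega_9$ spans a fundamental chamber, and the squares $\omega_i^2$ are
$$
10,\ 4,\ 18,\ 42,\ 30,\ 20,\ 12,\ 6,\ 2,\ 0.
$$
Moreover $\omega_0\cdot\omega_9=3$, $\omega_1\cdot\omega_9=2$ and $\omega_1\cdot\omega_8=4$.

\para
Say that a class has \emph{type $j$} if it lies in $W\omega_j$. In the closed positive cone, primitive isotropic classes have type $9$, and classes of square $2$ have type $8$. Classes of types $i$ and $j$ have product at least $\omega_i\cdot\omega_j$. A nef and big line bundle is globally generated if its degree on every class of type $9$ is at least $2$. This applies to nef classes of types $0$ and $1$.

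\para
The reflections in the $(-2)$-curves of $X_{\Kb}$ generate a subgroup of $W$ that is normalized by the Galois group. The orbit of a class of type $j$ under this subgroup contains a unique nef class. So if there is a Galois-invariant class of type $j$, there is a nef one.

\begin{lem}\label{lem-nine}
If $N$ has a Galois-invariant class of type $9$, then $2\in S(K,X)$.
\end{lem}

\begin{proof}
Take the class to be nef. Twice the class defines a genus one fibration $X\to\PP^1_K$. Let $C$ be its generic fiber, a curve over $K(s)$. Since $N$ is unimodular, $C$ has a divisor of degree $2$ over $\Kb(s)$. So over $\Kb(s)$ the surface $\operatorname{Sym}^2C$ is birational to $\PP^1\times\operatorname{Jac}C$. The Jacobian fibration of an Enriques surface is a rational surface. Therefore the closure of $\operatorname{Sym}^2C$ in $X^{[2]}$ is a geometrically rational threefold over $K$. It has a $K$-point by~\cite{GHS}.
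\end{proof}

\noindent
A trivialization of $\omega_X^{\otimes2}$ defines a K3 cover $p:Y\to X$ over $K$, with involution $\iota$. If $h\in N$ is Galois-invariant, then $p^*h$ is the class of a line bundle $H$ on $Y$. Over $\Kb$, the bundle $p_*H$ is the sum of the two line bundles of class $h$. Its second Chern class shows that
\begin{equation}\label{eq-square}
I(K,X)\ \text{ divides }\ h^2 .
\end{equation}
If $h$ is nef of type $0$ or $1$, then $p_*H$ is globally generated, and the zero scheme of a general section shows that $h^2\in S(K,X)$.

\para
The next proposition is the main step. Its proof applies the Tsen--Lang theorem to the Albert form of a pair of conics.

\begin{prop}\label{prop-one}
If $N$ has a Galois-invariant class of type $1$, then $4\in S(K,X)$ and $I(K,X)$ divides $2$.
\end{prop}

\begin{proof}
Take the class $h$ to be nef. The first assertion was just proved. It remains to find a zero-cycle whose degree is not divisible by $4$.

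\para
\emph{The projective model.} The bundle $H$ is nef with $H^2=8$. Every $\iota$-invariant class on $Y_{\Kb}$ is a pullback, so $H$ is not divisible by $2$. Suppose that $\Gamma\subset Y_{\Kb}$ is an elliptic curve with $\Gamma\cdot H\leq3$, and write $\Gamma+\iota\Gamma\equiv p^*h'$. Then $h\cdot h'\leq3$, so $(h')^2\in\{0,2\}$ by the Hodge index theorem. The value $2$ is excluded by $\omega_1\cdot\omega_8=4$. If $(h')^2=0$, then $\iota\Gamma\equiv\Gamma$. So $\Gamma$ is the pullback of an isotropic class, and $\Gamma\cdot H\geq2\,\omega_1\cdot\omega_9=4$. Thus there is no such $\Gamma$. By Saint-Donat's theorems~\cite{SD}, $|H|$ maps $Y$ birationally onto a complete intersection $Y'\subset\PP^5$ of three quadrics, with at worst rational double points.

\para
Let $V=H^0(Y,H)^\vee$. A linear lift of $\iota$ has scalar square, so it generates an \'etale quadratic $K$-algebra $E$. Over $\Kb$ its eigenspaces $V_+$ and $V_-$ are dual to the spaces of sections of the two line bundles of class $h$. So $V$ is a free $E$-module of rank $3$. The two line bundles are globally generated, so $Y'$ is disjoint from the planes $\PP(V_\pm)$. Anti-invariant quadrics vanish on these planes, and two plane conics always meet. Hence all three quadrics are invariant. They have the form $\operatorname{Tr}_{E/K}q_i$ for $E$-quadratic forms $q_1,q_2,q_3:V\to E$.

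\para
Over $\Kb$, write $q_i^\pm$ for the components of $q_i$. They define finite morphisms of degree $4$,
$$
\phi_\pm=[q_1^\pm,q_2^\pm,q_3^\pm]:\PP(V_\pm)\to\PP^2 .
$$
The fiber product of $\phi_+$ and $\phi_-$ descends to a closed subscheme $X'$ of the Weil restriction $\operatorname{Res}_{E/K}\PP_E(V)$. Its geometric points are the $\iota$-orbits in $Y'$. So each reduced geometric fiber of $X\to X'$ is a point or a tree of smooth rational curves. As in Section~\ref{sec-ico}, Tsen's theorem lifts every closed point of $X'$ to a point of $X$ with the same residue field. It suffices to find the zero-cycle on $X'$.

\para
Choose the basis $q_1,q_2,q_3$ so that the fibers of $\phi_\pm$ over $[0,0,1]$ are reduced. If $E=K\times K$, use Hilbert's irreducibility theorem to arrange also that each of these two fibers is a single closed point of degree $4$. The form $q=q_1-sq_2$ over $E(s)=E\otimes_KK(s)$ is then nondegenerate. Let $\Delta\in E(s)^\times$ be its determinant.

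\para
\emph{A common splitting field.} There is an extension $F/K(s)$ of degree $\delta\leq2$ such that the conic $q=0$ has a point over $E\otimes_KF$. To see this, consider the quadratic form
$$
V\otimes_KK(s)\to E(s)/K(s),\qquad v\mapsto\Delta\, q(v).
$$
It has $6$ variables over the $C_2$ field $K(s)$. So there is $v\neq0$ with $a=\Delta\,q(v)\in K(s)$. If $a\neq0$, the orthogonal complement of $v$ is a binary form over $E(s)$ of determinant $a$ modulo squares, and $F=K(s)(\sqrt{-a})$ works. If $a=0$ and $E$ is a field, take $F=K(s)$. If $a=0$ and $E=K\times K$, then one of the two conics has a $K(s)$-point, and the other has a point of degree $\leq2$. Take $F$ to be the residue field of the latter.

\para
\emph{The zero-cycle.} Let $C$ be the smooth projective $K$-curve with function field $F$. Write $s=\tau_1/\tau_2$, where $\tau_1,\tau_2$ are sections without common zeros of a line bundle $\mc{A}$ of degree $\delta$. The point of the conic defines a $K$-morphism $C\to\operatorname{Res}_{E/K}\PP_E(V)$. Let $x_\pm:C_{\Kb}\to\PP(V_\pm)$ be its geometric components, and put $b_\pm=\deg x_\pm^*\OO(1)$. Then
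$$
q_1^\pm(x_\pm)=e_\pm\tau_1,\qquad q_2^\pm(x_\pm)=e_\pm\tau_2
$$
for sections $e_\pm$ of $x_\pm^*\OO(2)\otimes\mc{A}^{-1}$. Hence the preimage of $X'$ in $C$ is, over $\Kb$, the zero scheme of the section
$$
e_-\,q_3^+(x_+)-e_+\,q_3^-(x_-)\quad\text{of}\quad x_+^*\OO(2)\otimes x_-^*\OO(2)\otimes\mc{A}^{-1}.
$$
If this preimage is all of $C$, the divisor of $\tau_1$ gives a zero-cycle of degree $\delta$ on $X'$, and the proof is finished. Otherwise the preimage gives a zero-cycle on $X'$ of degree
$$
d=2b_++2b_--\delta .
$$

\para
If $E$ is a field, then $x_+$ and $x_-$ are conjugate. So $b_+=b_-$ and $d\equiv-\delta\pmod4$. If $E=K\times K$, then $e_\pm$ is defined over $K$, and $x_\pm$ maps its zero scheme to a closed point of degree $4$. The section $e_\pm$ is nonzero, since $F$ contains no extension of $K$ of degree $4$. Thus $2b_\pm-\delta$ is divisible by $4$, and $d\equiv\delta\pmod 4$. In both cases $d$ is not divisible by $4$.
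\end{proof}

\subsection{Proof of Theorem~\ref{thm-bound}}
The Galois group fixes an ample class. Choose the root basis so that this class lies in the closed fundamental chamber. It has positive square, so it involves some $\omega_i$, $i\leq8$, with positive coefficient. Its stabilizer in $W$ is generated by the simple reflections that fix it. Therefore the Galois group acts through the finite group $W_i$ generated by the reflections in the $\alpha_l$ with $l\neq i$. In particular it fixes $\omega_i$.

\para
Let $n_{ij}=[W_i:W_i\cap W_j]$ be the cardinality of $W_i\omega_j$. The values for $j=9$ and $j=1$ are read off from the diagram:
$$
\begin{array}{c|c|c|c}
i & W_i & n_{i9} & n_{i1}\\ \hline
0 & A_9 & 10 & 10\\
1 & D_9 & 18 & 1\\
2 & A_1+A_8 & 9 & 2\\
3 & A_1+A_2+A_6 & 7 & 3\\
4 & A_4+A_5 & 6 & 5\\
5 & D_5+A_4 & 5 & 10\\
6 & E_6+A_3 & 4 & 27\\
7 & E_7+A_2 & 3 & 126\\
8 & E_8+A_1 & 2 & 2160
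\end{array}
$$
Decompose $W_i\omega_j$ into Galois orbits. An element of an orbit of size $r$ is invariant over an extension of $K$ of degree $r$. Apply Lemma~\ref{lem-nine} or Proposition~\ref{prop-one} over these extensions, push the resulting cycles forward to $X$, and add. This gives
\begin{equation}\label{eq-orbits}
2n_{i9},\ 4n_{i1}\in S(K,X),\qquad I(K,X)\ \text{ divides }\ 2\gcd(n_{i9},n_{i1}).
\end{equation}

\para
For $1\leq i\leq8$, the table and \eqref{eq-orbits} give $M(K,X)\leq12$. For $i=0$ there is an invariant nef class of type $0$, so $10\in S(K,X)$.

\para
For $i=1,2,3,4,6$, the index divides $2$ by \eqref{eq-orbits}. For $i=0$ and $i=5$ it divides $10$, by \eqref{eq-square} and \eqref{eq-orbits} respectively. It also divides $\deg c_2(X)=12$, so it divides $2$. For $i=8$ it divides $\omega_8^2=2$.

\para
Finally let $i=7$. The case $i=6$ shows that an invariant class of type $6$ yields a zero-cycle of degree $2$. The set $W_7\omega_6$ has $[W(E_7):W(E_6)]=56$ elements. Summing over its Galois orbits as before gives a zero-cycle of degree $112$. By \eqref{eq-orbits} the index also divides $6$, so it divides $2$. \qed

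\end{document}
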